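\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\title{Completions of sparse partial Sudoku squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Sudoku of type $(h,w)$ is a Latin square of order $hw$ in which each $h\times w$ box contains every symbol. A partial Sudoku is $\epsilon$-dense if at most an $\epsilon$-fraction of each row, column and box is filled, and each symbol occurs in at most an $\epsilon$-fraction of the boxes of each band and each stack. We prove that if $h$ and $w$ are large enough, whatever their ratio, then every $\frac1{40}$-dense partial Sudoku of type $(h,w)$ has a completion. Dukes and Nimegeers had obtained fractional completions for densities below $\frac1{101}$. It follows that a single positive density guarantees a completion for every type.
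\end{abstract}

\section{Introduction}

A basic problem of design theory is to decide when a partly built design can be finished. For Latin squares, it is enough that a small fixed proportion of each row, column and symbol has been used. In this paper we prove the corresponding statement for Sudoku squares.

We begin with the definitions. Let $n=hw$. Divide an $n\times n$ grid into $w$ \emph{bands} of $h$ rows and $h$ \emph{stacks} of $w$ columns. A \emph{box} is the intersection of a band and a stack. An \emph{entry} is a cell together with a symbol $s\in[n]$. It has four \emph{slots}: its cell, the \emph{row slot} (row, $s$), the \emph{column slot} (column, $s$) and the \emph{box slot} (box, $s$). Each slot belongs to $n$ entries.

A \emph{partial Sudoku} of type $(h,w)$ is a set of entries no two of which share a slot. The slots of these entries are \emph{occupied} and the other slots are \emph{free}. An entry is \emph{available} if its four slots are free. A \emph{completion} is a partial Sudoku that contains the given one and occupies every slot. A \emph{fractional completion} is a non-negative weighting of the available entries in which every free slot has total weight one. Following \cite{DN}, a partial Sudoku is \emph{$\epsilon$-dense} if each row, column and box has at most $\epsilon n$ filled cells, and each symbol occurs at most $\epsilon h$ times in each band and at most $\epsilon w$ times in each stack. Neither the condition on boxes nor the one on bands and stacks can be dropped \cite{DN}.

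For Latin squares, the central problem is the following.

\begin{conj}[Daykin and H\"aggkvist \cite{DH}]
A partial Latin square of order $n$ that uses each row, column and symbol at most $n/4$ times can be completed.
\end{conj}

Chetwynd and H\"aggkvist \cite{CH}, Gustavsson \cite{Gus} and Bartlett \cite{Bar} proved versions with a small constant in place of $1/4$. Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT} reduced the asymptotic problem to a fractional one. Bounds for the latter were given by Bowditch and Dukes \cite{BD}, Yu and Feng \cite{YF}, He and Cheng \cite{HC}, and Allsop, Bowtell, Lesgourgues and Petrova \cite{ABLP}, who reach $0.231$.

For Sudoku squares, the best known result is fractional.

\begin{theo}[Dukes and Nimegeers \cite{DN}]\label{dn}
Let $\epsilon<1/101$. If $h$ and $w$ are large enough, then every $\epsilon$-dense partial Sudoku of type $(h,w)$ has a fractional completion.
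\end{theo}

The reduction of \cite{BKLOT} does not handle boxes, so Theorem~\ref{dn} leaves open whether an actual completion exists. The closest work on actual completions is due to Li \cite{Li}, who applied a theorem of Keevash \cite{Kee} to show that a puzzle with a unique solution has $\Omega(n^2)$ clues. That argument is set up for $h=w$ and an unspecified small density, and it may well yield the case $h=w$ of Corollary~\ref{all} below.

We first improve Theorem~\ref{dn}, and then prove our main result.

\begin{theo}\label{frac}
Every $\frac1{33}$-dense partial Sudoku has a fractional completion.
\end{theo}

\begin{theo}\label{main}
There is an $h_0$ such that, for all $h,w\ge h_0$, every $\frac1{40}$-dense partial Sudoku of type $(h,w)$ has a completion.
\end{theo}

\begin{cor}\label{all}
There is an $\epsilon_0>0$ such that every $\epsilon_0$-dense partial Sudoku, of any type, has a completion.
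\end{cor}

To deduce the corollary, take $\epsilon_0=\min(1/40,1/h_0)$. If $\min(h,w)<h_0$, then an $\epsilon_0$-dense partial Sudoku is empty. It is completed by placing the symbol $(i+b \bmod h,\ a+j\bmod w)$ in row $i$ of band $a$ and column $j$ of stack $b$.

The proof of Theorem~\ref{main} uses two known results. The first follows from \cite[Corollary 1.6]{BKLOT} together with either of the fractional bounds $0.8$ of \cite{HC} and $0.769$ of \cite{ABLP}.

\begin{theo}[\cite{ABLP,BKLOT,HC}]\label{tri}
Let $t$ be large enough, and let $T$ be a tripartite graph with parts of size $t$. Suppose that each vertex has equally many neighbours in the two other parts, and at least $0.85t$ in each. Then the edges of $T$ can be partitioned into triangles.
\end{theo}

\begin{theo}[Ehard, Glock and Joos \cite{EGJ}]\label{nibble}
There is a $\theta>0$ such that the following holds for all large $\Delta$. Let $H$ be a $3$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$ and at most $\exp(\Delta^{\theta^2})$ edges. Given at most $\exp(\Delta^{\theta^2})$ non-negative weight functions on $E(H)$, there is a matching $\mathcal M$ such that $\omega(\mathcal M)=(1\pm\Delta^{-\theta})\,\omega(E(H))/\Delta$ for each given $\omega$ with $\omega(E(H))\ge\Delta^{3/2}\max\omega$.
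\end{theo}

\section{Proof of Theorem~\ref{frac}}

As in \cite{BD,DN}, we perturb the solution for the empty grid. The gain comes from keeping the error terms non-negative.

\begin{lemm}\label{weights}
Let $\lambda,\lambda'\ge0$ satisfy $8\lambda+3\lambda'\le1$, and let $M=1/(1-4\lambda-2\lambda')$. Let $Q$ be a partial Sudoku in which each free row slot or box slot belongs to at most $\lambda n$ unavailable entries, and each free cell or column slot to at most $\lambda'n$. Then $Q$ has a fractional completion in which every available entry has weight between $(1-8\lambda-3\lambda')M/n$ and $M/n$.
\end{lemm}

\begin{proof}
Write an entry as $(a,i,b,j,s)\in[w]\times[h]\times[h]\times[w]\times[n]$, where $(a,i)$ is its row, $(b,j)$ its column and $(a,b)$ its box. For a set $Z$ of coordinates, let $E_Z$ be the operator that averages a function of entries over the coordinates outside $Z$. The averages over the four kinds of slots are given by $Z=aibj$, $ais$, $bjs$ and $abs$. Put
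\[
\Pi=E_{aibj}+E_{bjs}+E_{ais}+E_{abs}+E_a+E_b-E_{bj}-E_{ai}-E_{ab}-E_{as}-E_{bs}.
\]
Using $E_ZE_{Z'}=E_{Z\cap Z'}$, one checks that $E_Z\Pi=E_Z$ for each of these four sets $Z$. Thus $\Pi$ preserves the average over every slot.

Let $A$ be the indicator function of the available entries. Let $\mathcal K$ be the set of functions with values in $[0,M]$ whose average over each occupied slot is $1$. It is compact and convex, and it contains the constant $1$. For $y\in\mathcal K$, define
\[
z=(1-A)y-n\mathbf 1_Q,\qquad \Phi(y)=1+\Pi z.
\]
The average of $z$ over an occupied slot is $0$. Over a free slot it lies in $[0,\lambda M]$ or in $[0,\lambda'M]$, according to the kind of slot. Hence $E_{aibj}z$, $E_{bjs}z$ and $E_{bj}z$ take values in $[0,\lambda'M]$. Each of the other eight sets $Z$ in $\Pi$ is contained in $ais$ or $abs$, so $E_Zz$ takes values in $[0,\lambda M]$. Therefore
\[
(1-8\lambda-3\lambda')M=1-(4\lambda+\lambda')M\le\Phi(y)\le1+(4\lambda+2\lambda')M=M .
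\]
It follows that $\Phi$ maps $\mathcal K$ to itself, and by Brouwer's theorem it has a fixed point $y$. Averaging $y=1+\Pi z$ over a free slot shows that $Ay$ has average $1$ there. So $Ay/n$ is the required weighting.
\end{proof}

In an $\epsilon$-dense partial Sudoku, fix a free slot. For each of the three other kinds of slot, at most $\epsilon n$ of its entries have an occupied slot of that kind. Theorem~\ref{frac} follows by taking $\lambda=\lambda'=3/33$.

\section{Proof of Theorem~\ref{main}}

A \emph{segment} is the intersection of a row and a stack. We will decide which symbols go in each segment, and then in which columns they go. Both decisions are first made approximately, and then corrected by local changes prepared in advance. To find the corrections, we regard the local changes as the edges of a network and apply the max-flow min-cut theorem, as Dross \cite{Dross} did for fractional triangle decompositions. The plan of balancing degrees before a final decomposition is also used in \cite{BKLOT}.

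For a finite non-empty set $I$, fix a surjection from the hypercube $\{0,1\}^\ell$ onto $I$ with fibres of size at most two, where $\ell=\lceil\log_2|I|\rceil$. Let $C(I)$ be the image of the hypercube graph, with loops deleted and parallel edges kept. Its maximum degree is at most $2\ell$. A matrix is \emph{balanced} if all its row and column sums are zero. We write $e_i$ for a standard basis vector.

\begin{lemm}\label{flow}
Let $\Delta$ be a positive integer.
\begin{itemize}
\item[(a)] Every vector in $\{-\Delta,\dots,\Delta\}^I$ with sum zero is a combination of the vectors $e_i-e_{i'}$, one for each edge $ii'$ of $C(I)$.
\item[(b)] Every balanced matrix in $\{-\Delta,\dots,\Delta\}^{I\times K}$ is a combination of the \emph{squares} $(e_i-e_{i'})\otimes(e_k-e_{k'})$, one for each edge $ii'$ of $C(I)$ and edge $kk'$ of $C(K)$.
\end{itemize}
In both cases the coefficients can be taken to be integers of absolute value at most $\Delta$.
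\end{lemm}

\begin{proof}
By placing each value on one preimage, we may assume that $I$ and $K$ are hypercubes.

(a) Regard the vector as supplies and demands, and give each edge capacity $\Delta$. A set $X\subseteq I$ has net supply at most $\Delta\min(|X|,|I\setminus X|)$. By the edge isoperimetric inequality for the hypercube, at least $\min(|X|,|I\setminus X|)$ edges leave $X$. So an integral flow meets all the demands.

(b) We use induction on the dimension of $I$. In dimension zero the matrix vanishes. Otherwise, let $D_0$ and $D_1$ be its restrictions to the two halves of $I$. The matrix $(D_0+D_1)/2$ is balanced, so its non-integer positions form a bipartite graph with even degrees. Rounding alternately up and down along cycles gives a balanced integer matrix $D'$. Each row of $D_0-D'$ has sum zero and values bounded by $\Delta$. By (a), we can transfer it to the corresponding row of the other half, using the squares over the edge of $I$ that joins these two rows. The halves become $D'$ and $D_0+D_1-D'$. Both are balanced and bounded by $\Delta$, so induction applies.
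\end{proof}

\begin{lemm}\label{regular}
If a bipartite graph has parts of size $t$ and each vertex has at most $0.09t$ non-neighbours in the other part, then it has a $\lfloor0.9t\rfloor$-regular spanning subgraph.
\end{lemm}

\begin{proof}
By the max-flow min-cut theorem, it suffices to find $0.9(x+y-1)t^2$ edges between any two sets of sizes $xt\le yt$ in different parts. There are at least $x(y-0.09)t^2$ such edges, and
\[
x(y-0.09)-0.9(x+y-1)=0.01x+(1-y)(0.9-x).
\]
This is non-negative if $x\le0.9$. Otherwise it is at least $0.009-(1-x)(x-0.9)>0$.
\end{proof}

Let $P$ be a $\frac1{40}$-dense partial Sudoku of type $(h,w)$. By transposing, we assume that $h\le w$. Put $\xi=10^{-4}$, $q=4/\xi^2$ and $\gamma=\min(\theta,0.1)/3$. Choose $\rho>0$ small in terms of $q$, then $p>0$ small in terms of $q$ and $\rho$, and finally $h_0$ large. Implicit constants may depend on $q$, $\rho$ and $p$. Since $n\le w^2$, each random choice below involves polynomially many events in $w$. Each of them fails with probability $\exp(-w^{\Omega(1)})$ by the Chernoff--Hoeffding bounds, for independent trials or for sampling without replacement. We may therefore fix an outcome in which they all hold.

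\paragraph{Crowded segments.}
Call a segment \emph{crowded} if it has fewer than $0.032w$ empty cells in $P$, and \emph{open} otherwise. Call it \emph{light} if $P$ fills at most $0.05w$ of its cells. Each row and each box contains at most $0.026h$ crowded segments, and at least half of the segments of each box are light.

We fill the crowded segments greedily; a similar step appears in \cite{Li}. This adds at most $0.000832n$ entries to each row and box, and at most $0.026n$ to each column. When filling a cell, we avoid the at most $0.103n$ symbols in its row, column and box. We also avoid the symbols already added at least $0.0019h$ times in its band, and those added at least $0.0019w$ times in its stack. Each of these two rules excludes at most $0.438n$ symbols, so a choice always remains.

We will now \emph{plant} further entries, subject to the following condition.
\begin{itemize}
\item[$(*)$] At most $\xi^2w$ entries are planted in each segment and at most $\xi^2n$ in each column. Each symbol is planted at most $\xi^2w$ times in each stack and at most $\xi h+6$ times in each band.
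\end{itemize}
As long as $(*)$ holds, the current partial Sudoku has these properties.
\begin{itemize}
\item[(P1)] Each row and box has at most $0.0261n$ entries, and each column at most $0.0511n$. Each symbol occurs at most $0.0272h$ times in a band and $0.0272w$ times in a stack.
\item[(P2)] For each open segment $u$ and symbol $s$, at least $0.004w$ empty cells of $u$ lie in columns that do not contain $s$.
\end{itemize}
A symbol is \emph{saturated} in a band if it has been planted there at least $\xi h$ times. By $(*)$, each band has at most $\xi n$ saturated symbols, and each symbol is saturated in at most $\xi w$ bands.

Within a stack, we call the $n$ segments and the $n$ symbols \emph{vertices}, and we call the $w$ columns \emph{colours}. An entry is written $(u,j,s)$, where $u$ is a segment and $j$ is a colour. Its cell is $(u,j)$ and its column slot is $(s,j)$. Let $k=\lfloor h/q\rfloor$. Partition the vertices of each stack into $k$ \emph{groups}, each with at most $2q$ segments from every box and at most $2qw$ symbols. A group has at most $4qw$ vertices.

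\paragraph{Switches.}
Fix a band. Let $\Gamma$ be the bipartite graph on its rows and boxes whose edges are the open segments. For each non-edge $ib$, choose a path $i,b',i',b$ in $\Gamma$, so that no edge is used twice in the same position of a path. This can be done greedily: there are at least $0.948h$ choices for each of $b'$ and $i'$, and at most $0.052h^2$ pairs $i'b'$ are excluded.

Let $\psi$ be the linear map on row-by-box matrices that fixes those supported on $\Gamma$ and sends the unit matrix $e_{ib}$ of each non-edge to $e_{ib'}-e_{i'b'}+e_{i'b}$. It preserves row and column sums. If $\sigma$ is a square of Lemma~\ref{flow}(b), then $\psi(\sigma)$ is balanced and its absolute values sum to at most $12$. So it is a sum of at most three \emph{alternating cycles} in its support, that is, cycles of $\Gamma$ with alternating values $\pm1$. These have length at most $12$.

Form a list containing $\lceil w^{0.6}\rceil$ copies of each of these cycles and of its negative, for every $\sigma$. Each segment lies on $O(w^{0.6}\log^2w)\le w^{0.7}$ members of the list. Applying $\psi$ to the conclusion of Lemma~\ref{flow}(b) gives the following.
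\begin{itemize}
\item[(S)] Every balanced integer matrix supported on $\Gamma$, with absolute values at most $w^{0.6}$, is the sum of a sublist.
\end{itemize}

For each member of the list of each band, we plant one symbol $s$ in all the negative segments of the cycle. We call these entries a \emph{switch}. We choose $s$ absent from the rows and boxes of the cycle, unsaturated in the band, and planted fewer than $w^{0.8}$ times in each stack that the cycle meets. This excludes at most $(12\cdot0.0261+\xi+6w^{-0.1})n<n$ symbols.

In each negative segment $u$ we choose a colour given by (P2). Say that an entry \emph{meets} a group if its segment or its symbol is in that group. We avoid any colour already used by at least $w^{0.9}$ switch entries meeting the group of $u$, and likewise for the group of $s$. Only $O(w^{1.8})$ switch entries meet a group, so this excludes $O(w^{0.9})$ colours. Condition $(*)$ holds throughout.

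\paragraph{Blocks.}
We now treat the stacks one at a time. In each we plant blocks, spokes and bridges before passing to the next.

From the current partial Sudoku, define a tripartite graph $W$ on the segments, symbols and colours of the stack. A vertex $v$ is adjacent to a colour $j$ if the slot $(v,j)$ is free. A segment $u$ is adjacent to a symbol $s$ if $s$ is absent from the row and the box of $u$, and unsaturated in its band. Every triangle of $W$ is an available entry.

Partition the colours uniformly at random into sets $J_0,J_1,\dots,J_q$ whose sizes differ by at most one. For each group $g$ and each $\tau\in[q]$ we define a \emph{block} $c=(g,\tau)$, said to be of \emph{class} $\tau$. It consists of the colour set $J_c=J_0\cup J_\tau$, of size $t_c$, a set $S_c$ of $t_c$ symbols, and a set $U_c$ of $t_c$ segments in distinct boxes. The $q$ sizes $|J_0\cup J_\tau|$ sum to less than $2w$, so $\sum_ct_c<2kw\le2n/q$.

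Choose the sets $S_c$ pairwise disjoint and uniformly at random. To choose the sets $U_c$, put the $w$ boxes in a random cyclic order and take $q$ consecutive intervals, of lengths $|J_0\cup J_\tau|$. Each block of class $\tau$ takes one segment from every box of the $\tau$th interval. A box serves at most $2k\le h/2$ blocks. It gives them distinct light segments, uniformly at random and independently of the other boxes. We obtain the following.
\begin{itemize}
\item[(W1)] For each block $c$, every symbol, colour and light segment has at most $0.09t_c$ non-neighbours in each of the two parts of $c$ of another kind. Every segment has at most $0.09t_c$ non-neighbours in $S_c$.
\item[(W2)] Every open segment and every symbol have at least $0.003|J_0|$ common neighbours in $J_0$.
\end{itemize}
Here (W2) follows from (P2). For (W1), the expected proportions of non-neighbours are bounded as follows, and all the bounds are below $0.082$.
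\[
\begin{array}{l|ccc}
 & U_c & S_c & J_c\\ \hline
\text{segment} & & 2\cdot0.0261+\xi & 0.05+\xi^2\ \text{(if light)}\\
\text{symbol} & 3\cdot0.0272+\xi & & 0.0272\\
\text{colour} & 2(0.025+\xi^2) & 0.0511 &
\end{array}
\]
The first column uses that half of the segments of each box are light, and that filling the crowded segments did not affect them.

By Lemma~\ref{regular}, we can choose a $\lfloor0.9t_c\rfloor$-regular subgraph of $W$ between each two parts of $c$. By Theorem~\ref{tri}, the union of these three graphs can be partitioned into triangles. Fix such a partition for every block.

Two entries of the stack that share a row slot also share a box slot. So only cells, column slots and box slots need to be checked for conflicts within the stack. Label these slots independently at random. A slot receives each of the labels I, II, III with probability $\rho$, each of the labels $1,\dots,q$ with probability $p$, and otherwise no label. Discard every triangle that has a labelled slot, and plant the remaining triangles as entries. They do not conflict, because the blocks have disjoint vertex sets and each $U_c$ has at most one segment in a box. Let $T_c$ be the union of the planted triangles of $c$. A vertex $v$ of $c$ \emph{holds} a colour $j$ if $vj\in T_c$.

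Let $v$ be a vertex, $c$ a block, $j\in J_c$ and $\Lambda\in\{\mathrm{I,II,III}\}$. Define $N_\Lambda(v,j,c)$ as the set of vertices $v'$ of $c$ that are adjacent in $W$ to both $v$ and $j$, and for which both the slot $(v',j)$ and the box slot of the pair $vv'$ have label $\Lambda$. We may assume the following.
\begin{itemize}
\item[(L1)] Each vertex and each colour of $c$ lies in at least $0.89t_c$ planted triangles of $c$. Each vertex $v$ has at most $4\rho w$ labelled slots $(v,j)$, and each column has at most $4\rho n$ labelled cells.
\item[(L2)] For each $\tau\in[q]$, at most $2pw$ slots $(v,j)$ with a given $v$ have label $\tau$, and at most $8qpw$ such slots with a given $j$ and with $v$ in a given group have label $\tau$.
\item[(L3)] For an open segment $u$, a symbol $s$ and $\tau,\tau'\in[q]$, at least $0.002p^2|J_0|$ common neighbours $j\in J_0$ of $u$ and $s$ have $(u,j)$ labelled $\tau$ and $(s,j)$ labelled $\tau'$.
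\item[(L4)] Each set $N_\Lambda(v,j,c)$ has at least $0.8\rho^2t_c$ members. For each $\alpha\in J_c\setminus\{j\}$, at most $0.11\rho^2t_c$ of them fail to hold $\alpha$.
\item[(L5)] For distinct $j,\alpha\in J_c$, at least $\rho t_c/2$ segments $u\in U_c$ hold $\alpha$, are adjacent to $j$ in $W$, and have $(u,j)$ labelled III.
\end{itemize}
Each of these counts is a sum of indicators that depend on disjoint sets of slots. Their means are estimated from (W1), (W2) and the fact that a triangle is discarded with probability at most $12\rho$.

We give the details for the second part of (L4). At most $0.1t_c+1$ candidates $v'$ are not joined to $\alpha$ in the regular subgraph. For each other candidate, the edge $v'\alpha$ lies in one triangle, and these triangles have no vertex in common other than the colour $\alpha$. With at most one exception, the slots of this triangle differ from the two slots that decide whether $v'\in N_\Lambda(v,j,c)$. So the mean is at most $(0.1+12\rho)\rho^2t_c+2$.

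\paragraph{Spokes.}
Let $v$ be an open segment or a symbol, in a group $g$. For every $j\in J_0$ such that $vj\in W$ and $(v,j)$ has a label $\tau\in[q]$, we plant an entry with vertices $v,v'$ and colour $j$. Here $v'\in N_\Lambda(v,j,c)$, where $c=(g,\tau)$, and $\Lambda$ is I if $v$ is a segment and II if $v$ is a symbol. We call this entry a \emph{spoke}, \emph{sent} by $v$ and \emph{received} by $v'$.

We plant the spokes one at a time, choosing $v'$ uniformly among the members of $N_\Lambda(v,j,c)$ that cause no conflict. Because of the labels, a conflict can only come from an earlier spoke with the same $\Lambda$. By (L2), at most $8qpw$ candidates are excluded by their slot $(v',j)$. If $v$ is a segment, a conflict in a box slot comes from a spoke sent to $c$ by one of the at most $2q$ segments of $g$ in the box of $v$. If $v$ is a symbol, it comes from a spoke sent by $v$. In either case at most $4qpw$ candidates are excluded. As $p$ is small, at least $0.7\rho^2t_c$ candidates remain.

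Thus, for a given $\alpha\in J_c\setminus\{j\}$ and conditionally on all earlier choices, the receiver fails to hold $\alpha$ with probability at most $0.11/0.7<1/6$. Comparing with a binomial variable on each of the sets of colours in (L3), we obtain the following.
\begin{itemize}
\item[(R)] Let $u$ be an open segment in a group $g$, and let $s$ be a symbol in a group $g'$. Let $c=(g,\tau)$, $c'=(g',\tau')$, $\alpha\in J_c$ and $\beta\in J_{c'}$. For at least $0.001p^2|J_0|$ colours $j\in J_0$, the segment $u$ sends a spoke of colour $j$ to a symbol of $c$ holding $\alpha$, and $s$ sends a spoke of colour $j$ to a segment of $c'$ holding $\beta$.
\end{itemize}

\paragraph{Bridges.}
Give each colour $\alpha\notin J_0$ a partner $z(\alpha)\in J_0$, using no partner more than $2q$ times. An ordered quadruple $(j,j',c,c')$ is \emph{admissible} in either of the following cases:
\begin{itemize}
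\item[(i)] $\{j,j'\}=\{\alpha,z(\alpha)\}$ for some $\tau\in[q]$ and $\alpha\in J_\tau$, and $cc'$ is an edge of $C(\text{blocks of class }\tau)$;
\item[(ii)] $jj'$ is an edge of $C(J_0)$, and $cc'$ is an edge of $C(\text{all blocks})$.
\end{itemize}
In both cases $j,j'\in J_c\cap J_{c'}$. A given colour and a given block occur together in $O(\log^2w)$ admissible quadruples.

For each admissible quadruple we plant $m=\lceil w^{1-\gamma/3}\rceil$ \emph{bridges}. A bridge is a triangle $(u,j,s)$ of $W$ whose cell, column slot and box slot are labelled III, such that $u\in U_c$ and $s\in S_{c'}$ both hold $j'$. By (L4) and (L5) there are $\Omega(w^2)$ candidates. There are $o(w)$ earlier bridges of colour $j$ with a vertex in $c$ or $c'$, and each excludes $O(w)$ candidates. There are $o(w^2)$ other bridges with a symbol in $S_{c'}$, and each excludes at most one candidate, through its box slot. So the bridges can be planted greedily.

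This finishes the stack. By (L1), each of its vertices lies in at most $3w/q+4\rho w+o(w)$ planted entries, and each of its columns in at most $2n/q+4\rho n+o(n)$. In each band, a symbol has gained at most one entry, and none if it was saturated. Hence $(*)$ is maintained.

\paragraph{An approximate completion.}
Let $Q$ be the partial Sudoku obtained once all stacks have been treated. By (P1), Lemma~\ref{weights} applies to $Q$ with $\lambda=0.081$ and $\lambda'=0.106$. It gives a fractional completion $x$ with $0.07/n\le x(u,j,s)\le3/n$ for all available entries. Put $x(u,s)=\sum_jx(u,j,s)$. If $x(u,s)>0$, then $u$ is open, and (P2) gives $x(u,j,s)/x(u,s)=O(1/w)$.

For a band and a symbol $s$, the numbers $x(u,s)$ form a doubly stochastic matrix on the rows and boxes of the band that lack $s$. By the Birkhoff--von Neumann theorem, there is a random perfect matching between these rows and boxes that uses each segment $u$ with probability $x(u,s)$. Draw these matchings independently for all bands and symbols, and call the resulting pairs $us$ \emph{selected}.

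For each stack, form a $3$-uniform hypergraph on its selected pairs, free cells and free column slots. For each available entry $(u,j,s)$ with $us$ selected, include the edge $\{us,(u,j),(s,j)\}$ independently with probability $w^{1/2}x(u,j,s)/x(u,s)$. All codegrees are at most one. Every degree is a sum of independent indicators with mean $w^{1/2}$. For a cell, the sum is over the symbols. For a column slot, it is over the bands. For a pair $us$, conditioned on being selected, it is over the colours. So we may assume that all degrees are $w^{1/2}\pm w^{0.3}$. We may also assume that the number of selected pairs at each segment is within $w^{0.6}$ of its mean, which is the number of empty cells of that segment.

Consider the following sets $X$, each of size $O(w)$: the selected pairs at a given vertex, and the free slots $(v,j)$ with a given $j$ and with $v$ in a given group. Apply Theorem~\ref{nibble} with $\Delta=w^{1/2}+w^{0.3}$ and the weight functions $e\mapsto|e\cap X|$, for those $X$ with $|X|\ge w^{1/3}$. The resulting matching leaves at most $w^{1-\gamma}$ elements of every $X$ uncovered. Add the entries given by these matchings to $Q$. They do not conflict, since distinct selected pairs have distinct row slots and distinct box slots.

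\paragraph{Correcting the segments.}
For each stack, let $G$ be the bipartite graph on its segments and symbols whose edges are the selected pairs and the pairs $us$ that come from entries. An entry $(u,j,s)$ gives the edge $us$ the colour $j$. This is a proper partial edge colouring. Taken over all stacks, every symbol has exactly one edge in each row and exactly one in each box.

In each band, the numbers $w-\deg_G(u)$ therefore form a balanced matrix. It is supported on $\Gamma$ and bounded by $w^{0.6}$, so by (S) it is the sum of a sublist of cycles. For each cycle of this sublist, delete the edges of its switch, and join the symbol of the switch to the positive segments of the cycle by uncoloured edges. Every symbol still has exactly one edge in each row and each box, and now every graph $G$ is $w$-regular.

It remains to colour each $G$ properly with the $w$ colours of its stack, keeping the colours of the edges that come from $P$. Such colourings form a completion of $P$. From now on we work in a single stack.

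\paragraph{Colouring the remaining edges.}
Erase the colours of the edges of $G$ that lie in the graphs $T_c$, and call these the \emph{block edges}. The vertices continue to hold their colours. A colour is \emph{missing} at $v$ if it is neither held by $v$ nor used on an edge at $v$. The operations below preserve three properties: the colouring is proper, no colour is both held and used at a vertex, and each vertex holds as many colours as it has block edges. In particular, the number of colours missing at a vertex equals its number of uncoloured non-block edges.

Put $L=\lceil2w^{1-\gamma}\rceil$ and $L'=\lceil w^{1-\gamma/2}\rceil$. Each vertex has at most $L$ uncoloured non-block edges, and each colour is missing at no more than $L$ vertices of any group. Indeed, the matching leaves at most $w^{1-\gamma}$ in each count, and the switches add $O(w^{0.9})$.

Take the uncoloured non-block edges $us$ one at a time. The segment $u$ is open. Let $\alpha$ be missing at $u$ and $\beta$ be missing at $s$. Let $g$ and $g'$ be the groups of $u$ and $s$, and choose blocks $c=(g,\tau)$ and $c'=(g',\tau')$ with $\alpha\in J_c$ and $\beta\in J_{c'}$. Choose a colour $j$ from (R), with spokes $us'$ and $u's$, such that
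\begin{itemize}
\item neither spoke has been recoloured;
\item $s'$ still holds $\alpha$ and $u'$ still holds $\beta$;
\item $j$ has been chosen in fewer than $L'$ steps involving $c$, and likewise for $c'$.
\end{itemize}
Give $us$ the colour $j$, give $us'$ the colour $\alpha$, and give $u's$ the colour $\beta$. Let $s'$ hold $j$ in place of $\alpha$, and let $u'$ hold $j$ in place of $\beta$.

Such a colour $j$ exists. A spoke is recoloured only in a step for an edge at its sender, so the first condition excludes at most $2L$ colours. A vertex of $c$ gives up $\alpha$ only for a vertex of $g$ at which $\alpha$ was missing, which happens at most $L$ times, and similarly for $c'$ and $\beta$. The spokes sent by one vertex have distinct receivers, so the second condition also excludes at most $2L$ colours. A block is involved in at most $4qwL$ steps, so the third condition excludes at most $8qwL/L'=o(w)$ colours. Since (R) provides $\Omega(w)$ colours, one remains.

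At the end, only the block edges are uncoloured, and no colour is missing at any vertex.

\paragraph{Balancing the blocks.}
Let $B(j,c)$ be the number of segments of $c$ that hold $j$, minus the number of symbols of $c$ that hold $j$. It was zero before the previous step. So now $|B(j,c)|\le L+L'\le2L'$, and $B(j,c)=0$ if $j\notin J_c$.

The matrix $B$ is balanced. For a fixed block, the total number of colours held on either side equals the number of its block edges. For a fixed colour $j$, the edges of colour $j$ form a matching that covers exactly the vertices not holding $j$.

Consider a bridge for $(j,j',c,c')$ that still has colour $j$ and whose ends both still hold $j'$. We may recolour it $j'$ and let its ends hold $j$ instead. This adds $(e_j-e_{j'})\otimes(e_c-e_{c'})$ to $B$. Since quadruples are admissible in every order of $j,j'$ and of $c,c'$, both signs are available.

By Lemma~\ref{flow}(a), recolourings of bridges of kind (i) can clear each row $\alpha\notin J_0$ of $B$ by adding it to row $z(\alpha)$. The resulting matrix is balanced, supported on the rows in $J_0$, and bounded by $(4q+2)L'$. By Lemma~\ref{flow}(b), recolourings of bridges of kind (ii) then make it zero.

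We check that these recolourings can all be carried out. A given colour and block are involved in $O(L'\log^2w)$ of them. The $m$ bridges for $(j,j',c,c')$ are vertex-disjoint, as they were planted with the same colour. So at any time, at most $2L+O(L'\log^2w)<m$ of them have been recoloured or have an end that has given up $j'$. A usable bridge therefore remains.

Finally, let $T'_c$ be the tripartite graph on $U_c\cup S_c\cup J_c$ formed by the block edges of $c$ and the pairs $vj$ such that $v$ now holds $j$. By (L1), each segment and each symbol has equally many neighbours in the two other parts, and at least $0.89t_c$ in each. Since $B=0$, each colour also has equally many neighbours in the two other parts, and it has at least $0.89t_c-o(w)\ge0.85t_c$ in each. By Theorem~\ref{tri}, the edges of $T'_c$ can be partitioned into triangles. Give each block edge the colour of its triangle.

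This is a proper colouring of all of $G$, and no entry of $P$ has been changed. Theorem~\ref{main} follows. \qed

\section{Conclusion}

We have shown that density $\frac1{40}$ guarantees a completion of a partial Sudoku whenever both sides of the boxes are large, and hence that some positive density guarantees one for all types. For fractional completions, density $\frac1{33}$ suffices for all types. We do not expect either constant to be optimal, and the exact thresholds remain open.

\end{document}
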